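# Second-order and branch-by-branch asymptotics for eigenvalues of varying bilinear forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisterzo, Ognibene, Roychowdhury and Siclari proved a first-order formula for the eigenvalues of forms on varying Hilbert spaces, with remainder $O(\delta_\varepsilon^2)+o(\tau_\varepsilon^2)$. Under the same hypotheses we remove the second remainder and compute the first. The new error is $o(\delta_\varepsilon^2)$, which is optimal for our formula. It is controlled as a quadratic form, so it resolves branches of very different sizes. We also give approximations of arbitrary order. As applications, we find the leading term of every branch for a small Neumann hole in generic position and for nondegenerate collapsing connected sums, in all dimensions $m\ge2$. We also find the $\varepsilon^2$ term in the Neumann approximation of Steklov eigenvalues.

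## 1. Setting and known results

We use the setting of [BORS]. For $\varepsilon\in[0,1]$, let $H_\varepsilon$ be a real Hilbert space and $\mathcal E_\varepsilon$ a closed symmetric form. Its domain $Z_\varepsilon\subset H_\varepsilon$ is infinite-dimensional and compactly embedded, but not necessarily dense. As in [BORS], we normalise so that $\mathcal E_\varepsilon(u)\ge\|u\|^2$.

Let $\lambda_{\varepsilon,1}\le\lambda_{\varepsilon,2}\le\cdots$ be the eigenvalues and $u_{\varepsilon,j}$ orthonormal eigenvectors. Write $\lambda_j=\lambda_{0,j}$ and $\varphi_j=u_{0,j}$. The operator
$$K_\varepsilon=\sum_j\lambda_{\varepsilon,j}^{-1}\,u_{\varepsilon,j}\otimes u_{\varepsilon,j}$$
solves the source problem $\mathcal E_\varepsilon(K_\varepsilon f,u)=(f,u)$ for all $u\in Z_\varepsilon$.

Let $L_\varepsilon:\operatorname{span}\{\varphi_j\}\to H_\varepsilon$ be linear. For a limit eigenvector $\varphi$ with eigenvalue $\nu$, put
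$$V_\varepsilon\varphi=L_\varepsilon\varphi-\nu K_\varepsilon L_\varepsilon\varphi .$$
This is the minimiser $V_{\varepsilon,n,L_\varepsilon\varphi}$ of [BORS]. Indeed, that minimiser is characterised by $L_\varepsilon\varphi-V\in Z_\varepsilon$ and $\mathcal E_\varepsilon(L_\varepsilon\varphi-V,u)=\nu(L_\varepsilon\varphi,u)$ for $u\in Z_\varepsilon$.

Our standing hypotheses are those of [BORS]. For every $j$ and every limit eigenvector $\varphi$, as $\varepsilon\to0$,
$$\text{(S1) }\ \lambda_{\varepsilon,j}\to\lambda_j,\qquad \text{(S2) }\ \|L_\varepsilon\varphi\|\to\|\varphi\|,\qquad \text{(S3) }\ \|V_\varepsilon\varphi\|\to0 .$$

Fix a limit eigenvalue $\lambda$, with eigenspace $E$ and index set $I=\{N,\dots,N+M-1\}$. We study the shifts
$$\kappa_{\varepsilon,i}=\lambda_{\varepsilon,N+i-1}-\lambda,\qquad 1\le i\le M.$$
For quadratic forms $f$ and $G>0$ on $E$, let $\mu_i(f;G)$ be the $i$-th smallest eigenvalue of $f$ relative to $G$. Put $\mu_i(f)=\mu_i(f;\|\cdot\|^2)$ and
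$$h_\varepsilon(\varphi)=\lambda(V_\varepsilon\varphi,L_\varepsilon\varphi),\qquad d_\varepsilon(\varphi)=\|V_\varepsilon\varphi\|^2,$$
$$\gamma_{\varepsilon,i}=\mu_i(h_\varepsilon),\qquad \tau_\varepsilon^2=\max_i|\gamma_{\varepsilon,i}|,\qquad \delta_\varepsilon^2=\mu_M(d_\varepsilon).$$

To my knowledge, the best result in this generality is [BORS, Theorem 1.3]:
$$\kappa_{\varepsilon,i}=\gamma_{\varepsilon,i}+O(\delta_\varepsilon^2)+o(\tau_\varepsilon^2).\tag{1}$$
Earlier abstract first-order formulas are in [Ko, KT], and Temple–Kato bounds for forms are in [G]. Formula (1) does not determine terms of size $\delta_\varepsilon^2$. Nor does it determine the sign or order of a branch much smaller than the largest one.

For particular problems, the following is known.

- **Dirichlet holes.** For a rescaled planar hole, Abatangelo, Léna and Musolino [ALM] find all branches. They reduce to a matrix problem by the spectral projection, with an error $O(\|V_\varepsilon\varphi\|\,\|V_\varepsilon\psi\|)$. Our proof uses the same type of reduction and computes this error. For the fractional Laplacian, [FRS] gives the branches up to $o(\text{capacity of the hole})$.
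- **Neumann holes and connected sums.** The $\varepsilon^m$ term is found in [FLO] for holes (any shape if $m\ge3$, discs if $m=2$). For connected sums with $m\ge3$ it is found in [BORS, §5]. It is given by a form of rank at most $m+1$, so the remaining branches are only shown to be $o(\varepsilon^m)$.
- **Neumann-to-Steklov limit.** The $\varepsilon$ term is found in [BORS, §4], following work on balls [LP] and planar domains [DP].

## 2. New results

### 2.1. The abstract theorem

Apply Gram–Schmidt to $L_\varepsilon\varphi_1,L_\varepsilon\varphi_2,\dots$ to obtain $e_{\varepsilon,1},e_{\varepsilon,2},\dots$. Set $e_{\varepsilon,j}=0$ if $L_\varepsilon\varphi_j$ depends linearly on its predecessors. Define
$$R_\varepsilon=\sum_{j\notin I}\frac{e_{\varepsilon,j}\otimes e_{\varepsilon,j}}{\lambda_j-\lambda},\qquad G_\varepsilon(\varphi)=\|L_\varepsilon\varphi-V_\varepsilon\varphi\|^2,$$
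$$h^\sharp_\varepsilon(\varphi)=h_\varepsilon(\varphi)-\lambda\|V_\varepsilon\varphi\|^2-\lambda^2\sum_{j\notin I}\frac{(V_\varepsilon\varphi,e_{\varepsilon,j})^2}{\lambda_j-\lambda}.$$
These objects involve only $L_\varepsilon$, $V_\varepsilon|_E$ and the limit eigenelements. The form $h^\sharp_\varepsilon$ is a singular-perturbation analogue of the second-order Rayleigh–Schrödinger formula [Ka].

**Theorem A.** *Assume (S1)–(S3). There are $\eta_\varepsilon\to0$ such that, for small $\varepsilon$ and all $i$,*
$$\mu_i(h^\sharp_\varepsilon-\eta_\varepsilon d_\varepsilon;G_\varepsilon)\ \le\ \kappa_{\varepsilon,i}\ \le\ \mu_i(h^\sharp_\varepsilon+\eta_\varepsilon d_\varepsilon;G_\varepsilon).\tag{2}$$
*In particular,*
$$\lambda_{\varepsilon,N+i-1}=\lambda+\mu_i(h^\sharp_\varepsilon;G_\varepsilon)+o(\delta_\varepsilon^2).\tag{3}$$
*Moreover, for $\varphi\in E$, the vector $L_\varepsilon\varphi-(1+\lambda R_\varepsilon)V_\varepsilon\varphi$ lies within $\eta_\varepsilon\|V_\varepsilon\varphi\|$ of $\operatorname{span}\{u_{\varepsilon,j}:j\in I\}$.*

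By Bessel's inequality, $|h_\varepsilon^\sharp-h_\varepsilon|\le Cd_\varepsilon$. Also $G_\varepsilon\to\|\cdot\|^2$, and min–max gives, for small $\alpha$,
$$\big|G-\|\cdot\|^2\big|\le\alpha\|\cdot\|^2\quad\Longrightarrow\quad \mu_i(f;G)=(1+O(\alpha))\,\mu_i(f).\tag{4}$$
Discarding the new terms therefore gives $\kappa_{\varepsilon,i}=(1+o(1))\gamma_{\varepsilon,i}+O(\delta_\varepsilon^2)$, which already implies (1).

**The remainder in (3) is optimal.** Take $H_\varepsilon=\ell^2$, $L_\varepsilon=1$, $K_0=\operatorname{diag}(\frac12,\frac13,\dots)$ and
$$K_\varepsilon=K_0+\varepsilon(\varphi_1\otimes\varphi_2+\varphi_2\otimes\varphi_1)+t_\varepsilon\,\varphi_2\otimes\varphi_2,\qquad t_\varepsilon\to0 .$$
For $\lambda=2$ we have $\delta_\varepsilon=2\varepsilon$, $h_\varepsilon=0$, $h^\sharp_\varepsilon=-24\varepsilon^2$ and $G_\varepsilon=1+4\varepsilon^2$. Direct computation gives
$$\kappa_{\varepsilon,1}=-\frac{24\varepsilon^2}{1-6t_\varepsilon}+O(\varepsilon^4).$$
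Thus (3) finds the leading term, which (1) misses. Since $t_\varepsilon$ may tend to zero arbitrarily slowly, no rate can be added to $o(\delta_\varepsilon^2)$.

The next two corollaries use (2) to determine individual branches, however small.

**Corollary 1 (monotone perturbations).** *Let $H_\varepsilon=H_0$ and $L_\varepsilon=1$. Suppose that $K_0-K_\varepsilon$ is semidefinite and $\omega_\varepsilon=\|K_0-K_\varepsilon\|\to0$. Then (S1)–(S3) hold, and*
$$\kappa_{\varepsilon,i}=(1+O(\omega_\varepsilon))\,\gamma_{\varepsilon,i}\qquad\text{for every } i.$$

For example, let $\mathcal E_\varepsilon$ be the restriction of $\mathcal E_0$ to a closed subspace $Z_\varepsilon\subset Z_0$. Suppose the $\mathcal E_0$-orthogonal projections $\pi_\varepsilon$ onto $Z_\varepsilon$ tend strongly to $1$. Then $K_\varepsilon=\pi_\varepsilon K_0\le K_0$, and $\omega_\varepsilon\to0$ because $K_0:H_0\to Z_0$ is compact. Here $h_\varepsilon$ is the capacity form
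$$h_\varepsilon(\varphi)=\min\{\mathcal E_0(v):v-\varphi\in Z_\varepsilon\}.$$
So every branch is asymptotic to the corresponding eigenvalue of the capacity form. This covers Dirichlet holes of any shape, for local or fractional operators. For rescaled planar holes it is implicit in [ALM].

For indefinite problems, consider an orthogonal decomposition $E=E_1\oplus\dots\oplus E_r$, with zero summands allowed. Write $E_{<k}$, $E_{\le k}$, $E_{>k}$ for the partial sums. If a form $b$ is nondegenerate on $E_{<k}$, its *Schur complement* on $E_k$ is $b_k(x)=b(x+y_x)$. Here $y_x\in E_{<k}$ is the vector that makes $x+y_x$ $b$-orthogonal to $E_{<k}$. Call $b$ *regular* if it is nondegenerate on every $E_{\le k}$.

**Corollary 2 (several scales).** *Let $s_k=s_k(\varepsilon)>0$ satisfy $s_{k+1}/s_k\to0$, and let $D_\varepsilon$ act as $1/s_k$ on $E_k$. Suppose that $d_\varepsilon\circ D_\varepsilon$ is bounded and $h^\sharp_\varepsilon\circ D_\varepsilon\to b$.*

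*If $b|_{E_{<k}}$ is nondegenerate with signature $(n_+,n_-)$, then the $M$ numbers $\kappa_{\varepsilon,i}/s_k^2$ converge in $[-\infty,\infty]$. Their limits are $\pm\infty$ ($n_\pm$ times), the eigenvalues of $b_k$, and $\dim E_{>k}$ further zeros.*

*If $b$ is regular, the $M$ shifts are therefore $(c+o(1))s_k^2$, where $1\le k\le r$ and $c\ne0$ runs through the eigenvalues of $b_k$.*

The role of Schur complements for graded matrices is known; see [UB, ALM].

Solving further source problems gives arbitrary accuracy. Put $A_\varepsilon=1-\lambda K_\varepsilon$ and $F_0=L_\varepsilon E$. With $\Pi_k$ the orthogonal projection onto $F_k$, define
$$F_{k+1}=\{x-(1+\lambda R_\varepsilon)(1-\Pi_k)A_\varepsilon x:\ x\in F_k\}.$$
This is a preconditioned iteration in the spirit of Davidson [D], with a preconditioner built from limit data.

**Theorem B (all orders).** *Assume (S1)–(S3). There are $C,\varepsilon_0>0$ and $\rho_\varepsilon\to0$ such that, for all $\varepsilon<\varepsilon_0$ and $k\ge0$, we have $\dim F_k=M$, and the eigenvalues $\zeta_{k,1}\ge\dots\ge\zeta_{k,M}$ of $\Pi_kK_\varepsilon|_{F_k}$ satisfy*
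$$|\lambda_{\varepsilon,N+i-1}-\zeta_{k,i}^{-1}|\le C\rho_\varepsilon^{2k}\delta_\varepsilon^2 .$$

### 2.2. Neumann holes and connected sums

Let $m\ge2$. Let $\Omega$ be a closed connected smooth Riemannian $m$-manifold, or a bounded connected Lipschitz domain in $\mathbb R^m$. Use normal coordinates at an interior point $p$, and write $B_\rho=\{|x|<\rho\}$ and $\mathbb S=\partial B_1$.

Let $(X,g_X)$ be a compact connected Riemannian $m$-manifold with Lipschitz boundary, one component of which is smoothly identified with $\mathbb S$. Let $g_{X,\varepsilon}\to g_X$ uniformly, and put $X_\varepsilon=(X,\varepsilon^2g_{X,\varepsilon})$. Glue $y\in\mathbb S$ to $\varepsilon y\in\partial B_\varepsilon$ to form
$$\Omega_\varepsilon=(\Omega\setminus B_\varepsilon)\cup X_\varepsilon,\qquad \Omega_0=\Omega .$$
Take $H_\varepsilon=L^2(\Omega_\varepsilon)$, $Z_\varepsilon=H^1(\Omega_\varepsilon)$ (pairs of $H^1$ functions with matching traces), and $\mathcal E_\varepsilon(u)=\int(|\nabla u|^2+u^2)$. Assume $\Lambda=\lambda-1>0$. There are two main cases.

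- **Neumann holes.** Let $\Omega\subset\mathbb R^m$, and let $\Sigma\Subset B_1$ be a nonempty Lipschitz open set with $B_1\setminus\overline\Sigma$ connected. Then $X=\overline{B_1}\setminus\Sigma$ gives the hole $p+\varepsilon\Sigma$. Larger $\Sigma$ are handled by rescaling $\varepsilon$.
- **Connected sums.** Removing a unit ball from a closed manifold gives the $X$ of [BORS, §5]. The gluing maps there converge in $C^1$. Extending them over a collar and pulling back the metric absorbs them into $g_{X,\varepsilon}$.

Let $Y=X\cup(\mathbb R^m\setminus B_1)$ and $Y_\rho=X\cup(B_\rho\setminus B_1)$. For a harmonic polynomial $P$, define
$$\mathcal A(P)=\inf\Big\{\int_{Y_\rho}|\nabla U|^2-\int_{B_\rho}|\nabla P|^2:\ \rho>1,\ U\in H^1_{\rm loc}(Y),\ U=P\text{ on }\{|y|\ge\rho\}\Big\}.$$
We show below that this is a finite quadratic form. It is a version of the generalized polarization tensors [AK].

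Put $E^{(1)}=E$ and $E^{(k)}=\{\varphi\in E:\varphi=O(|x|^k)\}$ for $k\ge2$. Let $E_k=E^{(k)}\ominus E^{(k+1)}$. By strong unique continuation, $E=\bigoplus_kE_k$.

For $\varphi\in E_k$, let $T\varphi$ be its Taylor polynomial of degree $k$ at $p$. It is affine if $k=1$, and homogeneous and harmonic if $k\ge2$. Extended linearly to $E$, the map $T$ is injective. Set
$$b(\varphi)=\mathcal A(T\varphi)+\Lambda\,(|B_1|-|X|)\,\varphi(p)^2 .$$

**Theorem C.**

*(a) The conclusions of Corollary 2 hold with this $b$ and $s_k^2=\varepsilon^{m+2k-2}$. In particular, if $b$ is regular, the $M$ branches are*
$$\lambda+c\,\varepsilon^{m+2k-2}+o(\varepsilon^{m+2k-2}),$$
*where $c\neq0$ runs through the eigenvalues of the forms $b_k$.*

*(b) For a Neumann hole of any shape $\Sigma$ as above, $b$ is regular for all $p$ outside the zero set of a nonzero real-analytic function on $\Omega$. For every $p$, at least $M-1$ shifts are negative when $\varepsilon$ is small.*

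*(c) For the spherical hole $B_\varepsilon(p)$, $b$ is regular if and only if*
$$b_1(\varphi)=|B_1|\Big(\Lambda\varphi(p)^2-\frac m{m-1}|\nabla\varphi(p)|^2\Big)$$
*is nondegenerate on $E_1$. In that case*
$$b_k(\varphi)=-\frac{k(2k+m-2)}{k+m-2}\int_{\mathbb S}(T\varphi)^2\qquad(k\ge2).$$

The earlier results correspond to $k=1$. When $b$ is not regular, we do not claim the leading term of every branch.

### 2.3. The Neumann-to-Steklov limit

Let $\Omega\subset\mathbb R^m$, $m\ge2$, be bounded and connected, with smooth boundary $\Gamma$. Let $\sigma_1,\sigma_2$ be the first two elementary symmetric functions of the principal curvatures, so that $\sigma_1=m-1$ on the unit sphere. Put $t=\operatorname{dist}(\cdot,\Gamma)$. Let $\Lambda_{\varepsilon,j}$ be the eigenvalues of
$$-\Delta u=\Lambda\,\varepsilon^{-1}\mathbf 1_{\{t<\varepsilon\}}\,u\ \text{ in }\Omega,\qquad \partial_nu=0\ \text{ on }\Gamma .$$
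Let $(\Lambda_j,\varphi_j)$ be the Steklov eigenpairs, orthonormal in $L^2(\Gamma)$. Fix a Steklov eigenvalue $\Lambda$, with $E$ and $I$ as before.

**Theorem D.** *For $1\le i\le M$,*
$$\Lambda_{\varepsilon,N+i-1}=\Lambda+\varepsilon\,\mu_i(a_1+\varepsilon a_2)+o(\varepsilon^2),$$
*where $a_1(\varphi)=\int_\Gamma(\frac23\Lambda^2+\frac12\Lambda\sigma_1)\varphi^2$ is the form found in [BORS], and*
$$\begin{aligned}a_2(\varphi)={}&\int_\Gamma\Big[\Big(\frac{19}{45}\Lambda^3+\frac12\Lambda^2\sigma_1-\frac13\Lambda\sigma_2\Big)\varphi^2-\frac\Lambda3|\nabla_\Gamma\varphi|^2\Big]\\&+\frac\Lambda4\sum_{j\in I}\Big(\int_\Gamma\sigma_1\varphi\varphi_j\Big)^2-\frac{\Lambda^2}4\sum_{j\notin I}\frac{\big(\int_\Gamma\sigma_1\varphi\varphi_j\big)^2}{\Lambda_j-\Lambda}.\end{aligned}$$

## 3. Proofs of the abstract results

We often omit the index $\varepsilon$. Recall that orthogonal projections of equal finite rank satisfy $\|\Pi-Q\|=\|(1-Q)\Pi\|$. By (S1), the reduced resolvent
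$$S_\varepsilon=\sum_{j\notin I}\frac{u_{\varepsilon,j}\otimes u_{\varepsilon,j}}{\lambda_{\varepsilon,j}-\lambda}$$
is uniformly bounded for small $\varepsilon$.

**Lemma 3.** *For each $j$, $\|e_{\varepsilon,j}-L_\varepsilon\varphi_j\|\to0$. Moreover, $\|R_\varepsilon-S_\varepsilon\|\to0$.*

*Proof.* For a limit eigenvalue $\nu$, let $Q^\nu$ be the projection onto $\operatorname{span}\{u_{\varepsilon,k}:\lambda_k=\nu\}$. The operator $1-\nu K_\varepsilon$ is the identity on $Z_\varepsilon^\perp$ and multiplies $u_{\varepsilon,k}$ by $1-\nu/\lambda_{\varepsilon,k}$. By (S1) and the ordering of the eigenvalues, these factors are bounded away from zero, uniformly over all $k$ with $\lambda_k\ne\nu$. Hence, for $\varphi$ with eigenvalue $\nu$,
$$\|(1-Q^\nu)L\varphi\|\le C_\nu\|V\varphi\|\to0 .\tag{5}$$

The $Q^\nu$ are mutually orthogonal. So (5) and the polarised form of (S2) give $(L\varphi_j,L\varphi_k)\to\delta_{jk}$ for all $j,k$. This proves the first claim.

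By (5) and equality of ranks, $\|\sum_{\lambda_j=\nu}e_j\otimes e_j-Q^\nu\|\to0$. Choose $J\ge N+M$ with $\lambda_J<\lambda_{J+1}$. By (S1), the parts of $R$ and $S$ with $j\le J$ differ by $o(1)$ in norm. The tails have norms at most $(\lambda_{J+1}-\lambda)^{-1}$ and $(\lambda_{\varepsilon,J+1}-\lambda)^{-1}$. Let $\varepsilon\to0$, then $J\to\infty$. ∎

**Proof of Theorem A.** For $\varphi\in E$, put
$$z=L\varphi-V\varphi=\lambda KL\varphi\in Z_\varepsilon,\qquad z_j=(z,u_{\varepsilon,j}).$$
Then $(L\varphi,u_{\varepsilon,j})=\lambda_{\varepsilon,j}z_j/\lambda$, and so
$$\lambda(V\varphi,u_{\varepsilon,j})=(\lambda_{\varepsilon,j}-\lambda)z_j .\tag{6}$$
It follows that $h(\varphi)-\lambda d(\varphi)=\lambda(V\varphi,z)=\sum_j(\lambda_{\varepsilon,j}-\lambda)z_j^2$. Using (6) for the terms with $j\notin I$, we obtain the exact identities
$$\tilde h(\varphi):=\sum_{j\in I}(\lambda_{\varepsilon,j}-\lambda)z_j^2=h(\varphi)-\lambda d(\varphi)-\lambda^2(SV\varphi,V\varphi),$$
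$$\tilde G(\varphi):=\sum_{j\in I}z_j^2=G(\varphi)-\lambda^2\|SV\varphi\|^2 .$$
Since $\tilde G\to\|\cdot\|^2$, the map $\varphi\mapsto(z_j)_{j\in I}$ is an isomorphism $E\to\mathbb R^M$ for small $\varepsilon$. Therefore $\tilde h-\kappa_i\tilde G$ is nonpositive on a subspace of dimension $i$, and nonnegative on a subspace of dimension $M-i+1$.

Put
$$\eta=\lambda^2\big(\|R-S\|+\|S\|^2\max_i|\kappa_i|\big).$$
This tends to zero by Lemma 3 and (S1). The two identities give
$$\big|(\tilde h-\kappa_i\tilde G)-(h^\sharp-\kappa_iG)\big|\le\eta\,d .$$
Thus $h^\sharp-\eta d\le\kappa_iG$ on the first subspace, and $h^\sharp+\eta d\ge\kappa_iG$ on the second. Min–max gives (2). Since $d\le2\delta^2G$ for small $\varepsilon$, (3) follows.

Finally, (6) gives $Q^\lambda z=z-\lambda SV\varphi$. This differs from $z-\lambda RV\varphi$ by at most $\eta\|V\varphi\|$. ∎

**Proof of Corollary 1.** We have $|\lambda_{\varepsilon,j}^{-1}-\lambda_j^{-1}|\le\omega$, and $V\varphi=\nu(K_0-K_\varepsilon)\varphi$ for $\varphi$ with eigenvalue $\nu$. Hence (S1)–(S3) hold.

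On $E$ we have $h(\varphi)=\lambda^2((K_0-K_\varepsilon)\varphi,\varphi)$, and semidefiniteness gives $d\le\omega|h|$. So both forms $h^\sharp\pm\eta d$ lie between $(1-C\omega)h$ and $(1+C\omega)h$. Also $G=(1+O(\omega))\|\cdot\|^2$. Apply (2) and (4). ∎

**Proof of Corollary 2.** Let $f$ be either of the forms $h^\sharp\pm\eta d$, so that $f\circ D_\varepsilon\to b$. Fix $c\ne0$ that is not an eigenvalue of $b_k$. In the form $f-cs_k^2G$, substitute
$$\varphi=\sum_{l\le k}\frac{x_l}{s_l}+\sum_{l>k}\frac{x_l}{s_k},\qquad x_l\in E_l .$$
The resulting form converges to
$$b(x_1+\dots+x_k)-c\sum_{l\ge k}\|x_l\|^2 .$$
This limit is congruent to $b|_{E_{<k}}\oplus(b_k-c)\oplus(-c)|_{E_{>k}}$, so it is nondegenerate.

Hence, for small $\varepsilon$, the number of $i$ with $\mu_i(f;G)<cs_k^2$ equals $n_-$ plus the number of eigenvalues of $b_k\oplus0|_{E_{>k}}$ below $c$. This holds for all but finitely many $c$. It therefore determines the limits of $\mu_i(f;G)/s_k^2$, and they are the same for both choices of $f$. Apply (2).

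If $b$ is regular, every $b_k$ is nondegenerate, which gives the last claim. ∎

**Proof of Theorem B.** Write $Q=Q^\lambda$, $Q'=1-Q$ and $\vartheta_k=\|Q'\Pi_k\|$. The operators $A,S,Q$ commute, and
$$\|A\|\le\lambda,\qquad\|AQ\|\to0,\qquad(1+\lambda S)AQ'=Q' .$$
By (S2) and (5), $\dim F_0=M$ and $\vartheta_0\le C\delta$.

Suppose that $\dim F_k=M$ and $\vartheta_k\le\vartheta_0$. For a unit vector $x\in F_k$, put $v=(1-\Pi_k)Ax$ and $x'=x-(1+\lambda R)v$. Then
$$\|v\|\le\|(Q-\Pi_k)Ax\|+\|AQ'x\|\le2\lambda\vartheta_k,\qquad\|Ax\|\le\|AQ\|+\lambda\vartheta_0,$$
and
$$Q'x'=(1+\lambda S)Q'\Pi_kAx+\lambda Q'(S-R)v .$$
For small $\varepsilon$, independently of $k$, we get $\|x'\|\ge\frac12$. Hence $\dim F_{k+1}=M$, and
$$\vartheta_{k+1}\le\rho\,\vartheta_k,\qquad\rho:=C\big(\|AQ\|+\delta+\|R-S\|\big)\to0 .$$
By induction, $\vartheta_k\le C\rho^k\delta$.

The map $Q:F_k\to\operatorname{ran}Q$ is an isomorphism. The Rayleigh quotients of $K$ at $x$ and $Qx$ differ by $O(\vartheta_k^2)$. Min–max gives $|\zeta_{k,i}-\lambda_{\varepsilon,N+i-1}^{-1}|\le C\vartheta_k^2$, and the theorem follows. ∎

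In both applications $L\varphi\in Z_\varepsilon$. With $q(u,v)=\mathcal E_\varepsilon(u,v)-\lambda(u,v)$, we then have $V\varphi\in Z_\varepsilon$ and
$$\mathcal E_\varepsilon(V\varphi,u)=q(L\varphi,u)\quad(u\in Z_\varepsilon),\qquad h(\varphi)=q(L\varphi,L\varphi)-\mathcal E_\varepsilon(V\varphi).\tag{7}$$
The second identity follows by testing the first with $L\varphi$ and with $V\varphi$.

## 4. Proof of Theorem C

**Step 1: uniform estimates.** For $u\in H^1(\Omega_\varepsilon)$, put $\hat u=\varepsilon^{m/2-1}u$ on $X$ and $\hat u(y)=\varepsilon^{m/2-1}u(\varepsilon y)$ for $|y|>1$. The rescaled metrics converge uniformly on each $Y_\rho$. So, for fixed $\rho$,
$$\int_{Y_\rho}|\nabla\hat u|^2\le(1+o(1))\,\mathcal E_\varepsilon(u).$$

Fix a bounded extension operator $H^1(B_2\setminus \overline{B_1})\to H^1(B_2)$ that preserves constants. By Poincaré's inequality, it is also bounded for the gradient seminorms. Rescaling it gives $\tilde u\in H^1(\Omega)$, equal to $u$ outside $B_\varepsilon$, with $\|\tilde u\|_{H^1}^2\le C\mathcal E_\varepsilon(u)$.

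The Sobolev and Hölder inequalities give $\int_{B_{2\varepsilon}}\tilde u^2\le o(1)\mathcal E_\varepsilon(u)$. Poincaré's inequality on $Y_2$ gives $\int_{X_\varepsilon}u^2\le C\varepsilon^2\mathcal E_\varepsilon(u)+C\int_{B_{2\varepsilon}}\tilde u^2$. Hence, uniformly in $u$,
$$\int_{B_\varepsilon}\tilde u^2+\int_{X_\varepsilon}u^2\le o(1)\,\mathcal E_\varepsilon(u).\tag{8}$$

**Step 2: the hypotheses.** Since $m\ge2$, functions vanishing near $p$ are dense in $H^1(\Omega)$. Using them in min–max gives $\limsup\lambda_{\varepsilon,j}\le\lambda_j$.

Any sequence $\varepsilon\to0$ then has a subsequence along which $\lambda_{\varepsilon,k}\to\nu_k$ and $\tilde u_{\varepsilon,k}\rightharpoonup v_k$ in $H^1(\Omega)$ for $k\le j$. By Rellich's theorem and (8), the $v_k$ are orthonormal. Testing with functions vanishing near $p$ shows that $v_k$ is an eigenfunction with eigenvalue $\nu_k\le\nu_j$. Hence $\lambda_j\le\nu_j$, which proves (S1).

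Let $\mathcal H:H^{1/2}(\mathbb S)\to H^1(X)$ be the extension of least $g_X$-Dirichlet energy. It preserves constants. Define $L\varphi=\varphi$ outside $B_\varepsilon$ and $L\varphi=\mathcal H(\varphi(\varepsilon\,\cdot))$ on $X$. Testing the equation of $\varphi$ with $\tilde u$ gives
$$q(L\varphi,u)=\int_{X_\varepsilon}\big(\nabla L\varphi\cdot\nabla u-\Lambda\,(L\varphi)u\big)-\int_{B_\varepsilon}\big(\nabla\varphi\cdot\nabla\tilde u-\Lambda\varphi\tilde u\big).\tag{9}$$
Here $\tilde u$ may be replaced by any $H^1$ extension of $u|_{\Omega\setminus B_\varepsilon}$.

Since $\varphi(\varepsilon\,\cdot)=\varphi(p)+O(\varepsilon)$ in $C^1(\overline{B_1})$, both $\|L\varphi\|_{H^1(X_\varepsilon)}$ and $\|\varphi\|_{H^1(B_\varepsilon)}$ are $O(\varepsilon^{m/2})$. This proves (S2) and, by (7) and (9), also (S3). The same argument applies to every eigenvalue.

**Step 3: the limit form.** Fix $\varphi\in E$, and put $\psi=D_\varepsilon\varphi$ and $P=T\varphi$. Taylor's formula gives
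$$\varepsilon^{m/2-1}\psi(\varepsilon y)=\varepsilon^{-1}\varphi(p)+P(y)-P(0)+O(\varepsilon)\quad\text{in }C^1(\overline{B_1}).$$
In particular, $\int_{B_\varepsilon}\psi^2\to|B_1|\varphi(p)^2$ and $\int_{X_\varepsilon}(L\psi)^2\to|X|\varphi(p)^2$. Apply (9) to $\psi$, with $u=L\psi$ and the extension $\psi$. This gives
$$q(L\psi,L\psi)\to\int_X|\nabla\mathcal HP|^2-\int_{B_1}|\nabla P|^2+\Lambda(|B_1|-|X|)\varphi(p)^2 .\tag{10}$$

For general $u$, estimate (8) controls the zero-order terms in (9). Rescaling the gradient terms and using $\Delta P=0$, we get, uniformly in $u$,
$$q(L\psi,u)=\ell(\hat u)+o(1)\,\mathcal E_\varepsilon(u)^{1/2},\qquad\ell(w):=\int_X\nabla\mathcal HP\cdot\nabla w-\int_{\mathbb S}w\,\partial_rP .\tag{11}$$
The functional $\ell$ vanishes on constants, so $|\ell(w)|\le C\|\nabla w\|_{L^2(X)}$. By (7), $\mathcal E_\varepsilon(V\psi)$ is bounded. We claim that
$$\mathcal E_\varepsilon(V\psi)\to\mathcal T(P):=\sup\Big\{2\ell(w)-\int_Y|\nabla w|^2:\ w\in H^1(Y)\text{ of compact support}\Big\}.\tag{12}$$

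By (7), $\mathcal E_\varepsilon(V\psi)=\max_u\{2q(L\psi,u)-\mathcal E_\varepsilon(u)\}$, with the maximum at $u=V\psi$. Choosing $u$ with $\hat u=w$ gives $\liminf\mathcal E_\varepsilon(V\psi)\ge\mathcal T(P)$.

For the converse, take a sequence realising the upper limit. Along a subsequence, $\widehat{V\psi}$ minus its mean on $X$ converges weakly in every $H^1(Y_\rho)$ to some $w$ with $\nabla w\in L^2(Y)$. By (11) and lower semicontinuity,
$$\limsup\mathcal E_\varepsilon(V\psi)\le2\ell(w)-\int_Y|\nabla w|^2 .$$
Let $c_\rho$ be the mean of $w$ on $B_{2\rho}\setminus B_\rho$. Let $\chi_\rho$ be a cutoff equal to $1$ on $Y_\rho$ and $0$ outside $Y_{2\rho}$, with $|\nabla\chi_\rho|\le C/\rho$. Then $w_\rho=\chi_\rho(w-c_\rho)$ satisfies $\ell(w_\rho)=\ell(w)$. Poincaré's inequality on the annulus gives
$$\|\nabla(w_\rho-w)\|_{L^2(Y)}\le C\|\nabla w\|_{L^2(|y|>\rho)}\to0 .$$
So the upper bound is at most $\mathcal T(P)$, which proves (12).

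In the definition of $\mathcal A$, write $U=U_0+w$, where $U_0=\mathcal HP$ on $X$ and $U_0=P$ elsewhere. Integration by parts gives
$$\mathcal A(P)=\int_X|\nabla\mathcal HP|^2-\int_{B_1}|\nabla P|^2-\mathcal T(P).$$
This is a finite quadratic form, because $\mathcal T(P)$ is the squared dual norm of $\ell$. Now (7), (10) and (12) give $h(D_\varepsilon\varphi)\to b(\varphi)$.

**Step 4: the error form.** The functions $\widetilde{V\psi}$ are bounded in $H^1(\Omega)$. If $u$ vanishes near $p$, then (7) and (9) give $\mathcal E_\varepsilon(V\psi,u)=0$ for small $\varepsilon$. So every weak limit of $\widetilde{V\psi}$ is zero.

Rellich's theorem and (8) now give $d(D_\varepsilon\varphi)\to0$. Since $|h^\sharp-h|\le Cd$, we get $h^\sharp\circ D_\varepsilon\to b$. Corollary 2 proves (a).

**Step 5: proof of (b).** For a hole, $|B_1|-|X|=|\Sigma|$. The choice $U=P$ gives $\mathcal A(P)\le-\int_\Sigma|\nabla P|^2$. Since $T$ is injective, $b$ is negative definite on $\{\varphi\in E:\varphi(p)=0\}$, which has codimension at most one. By (2) and Step 4, at least $M-1$ shifts are negative.

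It also follows that $b$ is regular whenever it is positive at some vector of $E_1$. Indeed, it then has signature $(1,\dim E_{\le k}-1)$ on every $E_{\le k}$.

We show that this happens for a nonempty open set of points $p$. Adding a constant to $P$ does not change $\mathcal A(P)$. So on $E_1$,
$$b(\varphi)\ge\Lambda|\Sigma|\varphi(p)^2-C_\Sigma|\nabla\varphi(p)|^2 .$$
Fix $\phi\in E\setminus\{0\}$. Its projection onto $E_1$ has the same value and gradient at $p$. Hence $b$ is regular for $p$ in the open set
$$\mathcal O=\{C_\Sigma|\nabla\phi|^2<\Lambda|\Sigma|\phi^2\}.$$
Neumann eigenfunctions on Lipschitz domains are bounded, so we may test with $\phi^{2n+1}$:
$$(2n+1)\int_\Omega\phi^{2n}|\nabla\phi|^2=\Lambda\int_\Omega\phi^{2n+2}.$$
Taking $n$ large shows that $\mathcal O\ne\emptyset$.

Let $J_k(p)$ be the matrix of the map sending $\varphi\in E$ to its Taylor polynomial of degree $k$ at $p$. Its entries are analytic on $\Omega$. Choose $r$ such that $J_r$ is injective at some point. For $1\le k\le r$, let $n_k$ be the maximal rank of $J_k$, and choose an $n_k\times n_k$ minor that is not identically zero. Let $\Theta_0\not\equiv0$ be the product of these minors.

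By Cramer's rule, on $\{\Theta_0\ne0\}$ each kernel $E^{(k+1)}=\ker J_k(p)$ is spanned by vectors that are analytic on all of $\Omega$. Therefore, on that set,
$$T(E_{\le k})=\bigoplus_{l\le k}J_l(p)E^{(l)}$$
has dimension $n_k$. It is spanned by finitely many harmonic polynomials whose coefficients are analytic on $\Omega$.

Form the Gram matrix of these polynomials for the $p$-independent form $\mathcal A(P)+\Lambda|\Sigma|P(0)^2$. Let $\Theta_k$ be the sum of the squares of its $n_k\times n_k$ minors. Where $\Theta_0\neq0$, the form $b$ is nondegenerate on $E_{\le k}$ exactly when $\Theta_k\ne0$.

Thus $b$ is regular wherever the analytic function $\Theta_0\Theta_1\cdots\Theta_r$ is nonzero. This function is nonzero on the nonempty set $\mathcal O\cap\{\Theta_0\ne0\}$, which proves (b).

**Step 6: proof of (c).** For the unit ball, writing $U=P+w$ gives
$$\mathcal A(P)=-\int_{B_1}|\nabla P|^2+\inf_w\Big\{\int_{|y|>1}|\nabla w|^2-2\int_{\mathbb S}w\,\partial_rP\Big\}.$$
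By the cutoff argument of Step 3, all $w$ with $\nabla w\in L^2$ are admissible. If $P_k$ are the homogeneous parts of $P$, a minimiser is $w=\sum_{k\ge1}\frac k{k+m-2}|y|^{2-m-2k}P_k$. Hence
$$\mathcal A(P)=-\sum_{k\ge1}\Big(k+\frac{k^2}{k+m-2}\Big)\int_{\mathbb S}P_k^2 .$$
So the spaces $E_k$ are $b$-orthogonal. Since $\int_{\mathbb S}P_1^2=|B_1|\,|\nabla P_1|^2$, (c) follows. ∎

## 5. Proof of Theorem D

**The framework.** Put $\beta_\varepsilon(f)=\varepsilon^{-1}\int_{\{t<\varepsilon\}}f$ and $\beta_0(f)=\int_\Gamma f$. Take
$$H_\varepsilon=L^2(\beta_\varepsilon),\qquad\mathcal E_\varepsilon(u)=\int_\Omega|\nabla u|^2+\beta_\varepsilon(u^2).$$
Let $Z_\varepsilon$ consist of the $u\in H^1(\Omega)$ that are harmonic in $\{t>\varepsilon\}$. It embeds injectively and compactly in $H_\varepsilon$, and $\lambda_{\varepsilon,j}=1+\Lambda_{\varepsilon,j}$. The first identity in (7) extends to all $u\in H^1(\Omega)$, since both sides vanish for $u\in H^1_0(\{t>\varepsilon\})$.

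In boundary normal coordinates the volume density is $1-t\sigma_1+t^2\sigma_2+O(t^3)$, and
$$\|u(\cdot,t)-u(\cdot,0)\|_{L^2(\Gamma)}\le C\sqrt t\,\|u\|_{H^1}.\tag{13}$$
Hence $|\beta_\varepsilon(uv)-\beta_0(uv)|\le C\sqrt\varepsilon\,\|u\|_{H^1}\|v\|_{H^1}$. Min–max for $\beta_\varepsilon(u^2)/\mathcal E_\varepsilon(u)$ on $H^1(\Omega)$ gives (S1).

With $s=t/\varepsilon$, define
$$L\varphi=\theta\varphi,\qquad\theta=1-\tfrac12\varepsilon\Lambda(1-s)_+^2\in C^{1,1}(\overline\Omega).$$
On each other eigenspace, use the same formula with its own eigenvalue. Then (S2) is clear.

**The corrector.** On $\Gamma$ we have $\partial_n(\theta\varphi)=-\frac12\varepsilon\Lambda^2\varphi$. In the layer $\{t<\varepsilon\}$,
$$-\Delta(\theta\varphi)-\frac\Lambda\varepsilon\theta\varphi=\Big[\Lambda(\sigma_1+2\Lambda)(1-s)+\frac{\Lambda^2}2(1-s)^2\Big]\varphi|_\Gamma+O(\varepsilon).$$
Outside the layer, $\theta\varphi$ is harmonic. Integrating by parts and using (13), we obtain
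$$q(L\varphi,u)=\varepsilon\int_\Gamma W\varphi u+O(\varepsilon^{3/2})\|u\|_{H^1},\qquad W=\tfrac23\Lambda^2+\tfrac12\Lambda\sigma_1 .$$
By (7), $\varepsilon^{-1}V\varphi\to K_0(W\varphi)$ in $H^1(\Omega)$. This gives (S3), on every eigenspace, and $\delta=O(\varepsilon)$.

Put $w_j=\int_\Gamma W\varphi\varphi_j$. The convergence just proved and Lemma 3 give
$$\frac{\mathcal E_\varepsilon(V\varphi)}{\varepsilon^2}\to\sum_j\frac{w_j^2}{\lambda_j},\qquad\frac{d(\varphi)}{\varepsilon^2}\to\sum_j\frac{w_j^2}{\lambda_j^2},\qquad\frac{(V\varphi,e_j)}\varepsilon\to\frac{w_j}{\lambda_j}.$$
By Bessel's inequality, the tail $j>J$ of the series in $h^\sharp$ is $O(\varepsilon^2/(\lambda_{J+1}-\lambda))$. We may therefore pass to the limit term by term. For $j\notin I$,
$$\frac1{\lambda_j}+\frac\lambda{\lambda_j^2}+\frac{\lambda^2}{\lambda_j^2(\lambda_j-\lambda)}=\frac1{\Lambda_j-\Lambda}.$$
So (7) yields
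$$h^\sharp(\varphi)=q(L\varphi,L\varphi)-\varepsilon^2\sum_{j\notin I}\frac{w_j^2}{\Lambda_j-\Lambda}-\frac{2\varepsilon^2}\lambda\sum_{j\in I}w_j^2+o(\varepsilon^2).\tag{14}$$

**The local terms.** On $\Gamma$ we have $\varphi_t=-\Lambda\varphi$ and $\varphi_{tt}=-\Lambda\sigma_1\varphi-\Delta_\Gamma\varphi$. Hence the integral of $\varphi^2$ over the parallel surface at distance $t$ equals $f_0+f_1t+f_2t^2+O(t^3)$, where
$$f_0=\int_\Gamma\varphi^2,\qquad f_1=-\int_\Gamma(2\Lambda+\sigma_1)\varphi^2,$$
$$f_2=\int_\Gamma\big[(\Lambda^2+\Lambda\sigma_1+\sigma_2)\varphi^2+|\nabla_\Gamma\varphi|^2\big].$$
Integrating in $s$ gives
$$\|L\varphi\|^2=f_0+\varepsilon\Big(\frac{f_1}2-\frac{\Lambda f_0}3\Big)+\varepsilon^2\Big(\frac{f_2}3-\frac{\Lambda f_1}{12}+\frac{\Lambda^2f_0}{20}\Big)+O(\varepsilon^3).$$
The identity $|\nabla(\theta\varphi)|^2=\nabla\varphi\cdot\nabla(\theta^2\varphi)+\varphi^2|\nabla\theta|^2$ gives
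$$\int_\Omega|\nabla L\varphi|^2=\Lambda\Big(1-\frac{\varepsilon\Lambda}2\Big)^2f_0+\varepsilon\Lambda^2\Big(\frac{f_0}3+\frac{\varepsilon f_1}{12}\Big)+O(\varepsilon^3).$$
Subtracting $\Lambda\|L\varphi\|^2$, we find
$$q(L\varphi,L\varphi)=\varepsilon a_1(\varphi)-\varepsilon^2\int_\Gamma\Big[\Big(\frac7{15}\Lambda^3+\frac12\Lambda^2\sigma_1+\frac13\Lambda\sigma_2\Big)\varphi^2+\frac\Lambda3|\nabla_\Gamma\varphi|^2\Big]+O(\varepsilon^3).\tag{15}$$

**Normalisation.** Identify forms on $E$ with symmetric operators. Let $\mathsf H$ be the compression to $E$ of multiplication by $\sigma_1$. Then $a_1=\frac23\Lambda^2+\frac12\Lambda\mathsf H$, and $\sum_{j\in I}w_j^2=\|a_1\varphi\|^2$. Moreover,
$$G=\|L\cdot\|^2-\tfrac2\lambda h+d=1-\varepsilon\big(\tfrac43\Lambda+\tfrac12\mathsf H+\tfrac2\lambda a_1\big)+O(\varepsilon^2).$$
The numbers $\mu_i(h^\sharp;G)$ are the eigenvalues of
$$G^{-1/2}h^\sharp G^{-1/2}=h^\sharp+\varepsilon^2\Big(\frac89\Lambda^3+\Lambda^2\mathsf H+\frac\Lambda4\mathsf H^2+\frac2\lambda a_1^2\Big)+O(\varepsilon^3).$$

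Insert (14) and (15). The terms $\frac2\lambda a_1^2$ cancel, and $w_j=\frac\Lambda2\int_\Gamma\sigma_1\varphi\varphi_j$ for $j\notin I$. The result is $\varepsilon a_1+\varepsilon^2a_2+o(\varepsilon^2)$. Since $\delta=O(\varepsilon)$, formula (3) proves Theorem D. ∎
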